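\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\wt}{\mathrm{wt}_{\mathrm{H}}}
\newcommand{\Pe}[1]{P_{\mathrm{err}}^{(#1)}}

\begin{document}

\title{Covert Identification without Channel Resolvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short and elementary proof of the theorem of Zhang and Tan on covert identification over binary-input discrete memoryless channels. The theorem states that $\exp(\exp((C_\delta+o(1))\sqrt n))$ messages, and no more, can be identified covertly in $n$ channel uses, where $C_\delta$ is the covert capacity, and that no shared key is needed. For achievability, we add one common correction to all codewords of a random code. The channel input then becomes exactly i.i.d., and the covertness constraint holds with equality. For the converse, a greedy procedure labels every demapping region with a short list of input sequences, and we count the labels. Neither part uses channel resolvability, pulse-position modulation, or expurgation.
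\end{abstract}

\section{Introduction}

In the \emph{identification problem} of Ahlswede and Dueck~\cite{AD}, there is one receiver for each message, and each receiver only has to decide whether its own message was sent. With stochastic encoding, $n$ channel uses accommodate $\exp(\exp(\Theta(n)))$ messages, and the best constant in the inner exponent is the channel capacity~\cite{AD,HV92}. In \emph{covert communication}, the sender must also prevent a warden from detecting that the channel is in use. Only $\Theta(\sqrt n)$ bits can then be transmitted~\cite{BGT}. The best constant, called the \emph{covert capacity}, was found by Bloch~\cite{Bloch} and by Wang, Wornell, and Zheng~\cite{WWZ}, and attaining it requires a shared key in general.

Zhang and Tan~\cite{ZT} combined the two problems. For binary-input discrete memoryless channels (BDMCs), they proved that the covert identification capacity equals the covert capacity and is attained without a key. Their achievability proof draws a random code from a pulse-position modulation (PPM) ensemble, establishes covertness through channel resolvability~\cite{HV93} and an estimate of the PPM output statistics, and then refines the code to control false alarms. Their converse expurgates messages and heavy input sequences, applies resolvability to each remaining codeword, and counts types. We know of no other proof of this theorem. Later work on identification under a per-message stealth constraint~\cite{IRB} also builds on the approximation of output statistics.

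We prove the same theorem, under the same hypotheses, using only the inequalities of Markov, Chebyshev, Cauchy--Schwarz, and Hoeffding. The savings come from three observations.
\begin{itemize}
\item \emph{Covertness can be arranged at the channel input.} The messages vastly outnumber the $2^n$ input sequences. The average codeword of a random code is therefore close to the generating distribution at every sequence, and a small correction makes the two equal. We never have to approximate the warden's output distribution.
\item \emph{One deterministic estimate controls both kinds of false acceptance.} Every demapping region has small probability when the sender is silent. By Cauchy--Schwarz, it also has small probability under the i.i.d.\ input. Thus neither constant weights nor a refinement stage is needed.
\item \emph{The converse can describe the demapping regions and leave the codewords alone.} A greedy procedure gives each region a short label, and receivers with equal labels behave almost identically. The resulting bound involves only the average codeword, which is exactly what covertness constrains. Nothing has to be expurgated.
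\end{itemize}

Several ingredients are borrowed. The random code, its demapping regions, and the use of Hoeffding's inequality for the first two error probabilities follow~\cite{ZT}. Bracher and Lapidoth~\cite{BL} use a similar code for broadcast channels, where they also exploit the doubly exponential number of messages to shape the input distribution. The sparse i.i.d.\ ensemble, the threshold test against the silent output, and the second moment in~\eqref{eq:cs} appear in~\cite{Bloch} (see also~\cite{TB}). The weight bound of Lemma~\ref{lem:weight} is in essence from~\cite{WWZ}.

The closest relative of our converse bound, Lemma~\ref{lem:oneshot}, is Watanabe's minimax converse~\cite{Wat}, which builds on Steinberg's partial resolvability~\cite{Ste}. We truncate the likelihood ratio as he does, but his bound is stated for the worst input distribution and is proved by soft covering. The greedy procedure that replaces soft covering is the one behind the perceptron bound~\cite{Nov} and the weak regularity lemma~\cite{FK}. T.~Zhang~\cite{TZ} used such mistake bounds to estimate covering numbers, and Aaronson~\cite{Aar} used lists of corrections in one-way communication complexity. Singh~\cite{Singh} recently gave a different Euclidean converse, for identification over quantum channels, based on Sudakov's inequality.

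Section~\ref{sec:pre} fixes notation. Section~\ref{sec:model} states the problem and the theorem. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse, and Section~\ref{sec:end} records two by-products.

\section{Preliminaries}\label{sec:pre}

All alphabets are finite and all logarithms are natural. Boldface letters denote sequences of length $n$, and $\wt(\x)$ is the number of ones in $\x\in\{0,1\}^n$. For distributions $P\ll Q$, we write
\[
\DD(P\Vert Q)\triangleq\sum_a P(a)\log\frac{P(a)}{Q(a)},\qquad
\chi_2(P\Vert Q)\triangleq\sum_a\frac{(P(a)-Q(a))^2}{Q(a)} .
\]
Constants in $O(\cdot)$ may depend on the channels, the covertness parameter, and the rate. We use the following standard bound.

\begin{lemma}[Hoeffding's inequality~\cite{Hoe}]\label{lem:hoe}
Let $S$ be the average of $k$ independent random variables with values in $[0,1]$. Then $\PP(S\ge\E S+t)\le e^{-2kt^2}$ for every $t>0$.
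\end{lemma}

\section{Problem Setting, Main Result, and Proof Sketches}\label{sec:model}

We adopt the model of~\cite{ZT}. The receivers observe the output of a BDMC $W_{Y|X}$, and the warden observes that of a BDMC $W_{Z|X}$. An input $x\in\{0,1\}$ produces the output distributions $P_x$ on $\mathcal Y$ and $Q_x$ on $\mathcal Z$, respectively. A silent sender inputs the all-zero sequence. We assume that $Q_1\ne Q_0$, $Q_1\ll Q_0$, and $P_1\ll P_0$. After discarding output symbols that never occur, $P_0$ and $Q_0$ have full support. We abbreviate $W\triangleq W_{Y|X}^{\otimes n}$ and write $UW$ for the output distribution of $W$ when the input has distribution $U$.

\begin{definition}[Codes and error probabilities]
An \emph{identification code} assigns to each message $m\in\M$ a \emph{codeword} $U_m$, which is a distribution on $\{0,1\}^n$, and a \emph{demapping region} $\D_m\subseteq\mathcal Y^n$. Its maximum error probabilities of the first, second, and third kinds are
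\[
\Pe1\triangleq\max_m U_mW(\D_m^c),\qquad
\Pe2\triangleq\max_{m\ne m'}U_{m'}W(\D_m),\qquad
\Pe3\triangleq\max_m P_0^{\otimes n}(\D_m).
\]
\end{definition}

The message is uniformly distributed, so the channel input has distribution $\bar U\triangleq|\M|^{-1}\sum_mU_m$. Let $\widehat Q^n\triangleq\bar UW_{Z|X}^{\otimes n}$ be the distribution of the warden's observation.

\begin{definition}[Covertness and capacity]
Let $\delta>0$. A code is \emph{$\delta$-covert} if $\DD(\widehat Q^n\Vert Q_0^{\otimes n})\le\delta$. A rate $R$ is \emph{$\delta$-achievable} if there are $\delta$-covert codes of increasing blocklength $n$ such that $\Pe1$, $\Pe2$, and $\Pe3$ tend to zero and
\[
\liminf_{n\to\infty}\frac{\log\log|\M|}{\sqrt n}\ge R .
\]
The \emph{$\delta$-covert identification capacity} $C_\delta$ is the supremum of the $\delta$-achievable rates.
\end{definition}

As usual, $C_\delta=0$ if no positive rate is achievable. This convention matters only when $P_1=P_0$, in which case every code has $\Pe1+\Pe3\ge1$.

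\subsection*{Main result: The covert identification capacity}

\begin{theorem}[Zhang and Tan~\cite{ZT}]\label{thm}
If $Q_1\ne Q_0$, $Q_1\ll Q_0$, and $P_1\ll P_0$, then for every $\delta>0$,
\[
C_\delta=C^*\triangleq\sqrt{\frac{2\delta}{\chi_2(Q_1\Vert Q_0)}}\;\DD(P_1\Vert P_0).
\]
\end{theorem}

\subsection*{Two quantities common to both parts}

The first quantity is the fraction of ones that the sender can afford. For $q\in[0,1]$, let $P_q\triangleq(1-q)P_0+qP_1$ and $Q_q\triangleq(1-q)Q_0+qQ_1$. The function $q\mapsto\DD(Q_q\Vert Q_0)$ is continuous and vanishes only at $q=0$. The expansion $(1+u)\log(1+u)=u+u^2/2+O(u^3)$ shows that it equals $\frac12q^2\chi_2(Q_1\Vert Q_0)+O(q^3)$. Hence, for all large $n$, we can fix $p=p_n\in(0,1/2)$ such that
\begin{equation}\label{eq:p}
n\,\DD(Q_p\Vert Q_0)=\delta,\qquad\text{and then}\qquad
\sqrt n\,p\to\sqrt{\frac{2\delta}{\chi_2(Q_1\Vert Q_0)}} .
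\end{equation}

The second quantity is the likelihood ratio against silence, together with its level sets for a threshold $K>0$:
\[
L_\x(\y)\triangleq\frac{W(\y|\x)}{P_0^{\otimes n}(\y)}=\prod_{j:\,x_j=1}\frac{P_1(y_j)}{P_0(y_j)},
\qquad
\F_\x\triangleq\{\y:L_\x(\y)>K\}.
\]
Under $P_0^{\otimes n}$, the function $L_\x$ has mean one. When $\Y$ is the output of $W$ for a random input $\X$, we write $L\triangleq L_\X(\Y)$. Then $L>0$ almost surely, and the product formula gives
\begin{equation}\label{eq:mean}
\E\log L=\E[\wt(\X)]\;\DD(P_1\Vert P_0).
\end{equation}

\subsection*{Proof sketches}

For i.i.d.\ $\mathrm{Bern}(p)$ inputs, $\log L$ concentrates at $np\,\DD(P_1\Vert P_0)=(C^*+o(1))\sqrt n$. We show that whenever $L$ typically exceeds $K$, there is a reliable code with $\log|\M|\approx K$, up to factors polynomial in $n$, whose input is exactly i.i.d. Conversely, a reliable code with $\log|\M|\gg n^3K$ forces $L$ to exceed $K$ with high probability. Covertness gives $\E\log L\le np\,\DD(P_1\Vert P_0)$, so Markov's inequality bounds $K$.

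\section{Achievability}\label{sec:ach}

We may assume that $C^*>0$. Fix $R\in(0,C^*)$, let $\mu\triangleq\mathrm{Bern}(p)^{\otimes n}$, and set
\[
N\triangleq\lceil e^{R\sqrt n}\rceil,\qquad K\triangleq nN,\qquad|\M|\triangleq\lceil e^{N/n^3}\rceil .
\]
Then $(\log\log|\M|)/\sqrt n\to R$.

\subsection{A random code}

Draw sequences $\X_{m,i}$, for $m\in\M$ and $1\le i\le N$, independently from $\mu$. Let $V_m$ be the empirical distribution of $\X_{m,1},\dots,\X_{m,N}$, and put
\[
\D_m\triangleq\bigcup_{i=1}^N\F_{\X_{m,i}},\qquad\bar V\triangleq\frac1{|\M|}\sum_mV_m .
\]

\begin{lemma}\label{lem:random}
There is a sequence $\varepsilon_n\to0$ such that, for all large $n$, some realization satisfies the following for all $m\ne m'$ and all $\x$:
\[
\text{(a) }P_0^{\otimes n}(\D_m)\le\tfrac1n,\qquad
\text{(b) }V_{m'}W(\D_m)\le\varepsilon_n,\qquad
\text{(c) }V_mW(\D_m^c)\le\varepsilon_n,\qquad
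\text{(d) }\bar V(\x)\le\bigl(1+\tfrac1n\bigr)\mu(\x).
\]
\end{lemma}

\begin{proof}
(a) Markov's inequality gives $P_0^{\otimes n}(\F_\x)\le1/K$ for every $\x$. Thus $P_0^{\otimes n}(\D_m)\le N/K=1/n$ for every realization.

(b) Condition on the sequences of message $m$. Then $V_{m'}W(\D_m)$ is the average of the $N$ independent variables $W(\D_m|\X_{m',i})$. Their mean is $P_p^{\otimes n}(\D_m)$, and by Cauchy--Schwarz and~(a),
\begin{equation}\label{eq:cs}
P_p^{\otimes n}(\D_m)^2\le P_0^{\otimes n}(\D_m)\sum_\y\frac{P_p^{\otimes n}(\y)^2}{P_0^{\otimes n}(\y)}
\le\frac{\bigl(1+p^2\chi_2(P_1\Vert P_0)\bigr)^n}{n}\triangleq\beta_n^2 .
\end{equation}
Since $np^2$ is bounded, $\beta_n\to0$.

(c) The quantity $V_mW(\D_m^c)$ is at most the average of the $N$ independent variables $W(\F_{\X_{m,i}}^c|\X_{m,i})$. Their mean is $\alpha_n\triangleq\PP(L\le K)$, computed with $\X\sim\mu$. Here $\log L$ is a sum of $n$ i.i.d.\ bounded terms, each of which is zero with probability at least $1-p$. Its variance is therefore $O(np)=O(\sqrt n)$. Its mean is $(C^*+o(1))\sqrt n$ by~\eqref{eq:p} and~\eqref{eq:mean}, whereas $\log K=(R+o(1))\sqrt n$. Chebyshev's inequality gives $\alpha_n\to0$.

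Let $\varepsilon_n\triangleq\max\{\alpha_n,\beta_n\}+1/n$. By Lemma~\ref{lem:hoe}, each of the $|\M|^2$ inequalities in (b) and (c) fails with probability at most $e^{-2N/n^2}$.

(d) The quantity $\bar V(\x)$ is the average of $|\M|N$ independent indicators with mean $\mu(\x)\ge p^n$. By Lemma~\ref{lem:hoe}, each of the $2^n$ inequalities in (d) fails with probability at most $\exp(-2|\M|Np^{2n}/n^2)$. For large $n$ this is again at most $e^{-2N/n^2}$, because $\log|\M|\ge N/n^3$ outgrows $2n\log(1/p)=O(n\log n)$.

The probability that any inequality fails is thus at most $(|\M|^2+2^n)e^{-2N/n^2}$, which tends to zero.
\end{proof}

\subsection{Making the input exactly i.i.d.}

Fix a realization as in Lemma~\ref{lem:random}. Keep its demapping regions, and define the codewords
\[
U_m\triangleq\Bigl(1-\frac1n\Bigr)V_m+\rho,\qquad\text{where}\quad\rho\triangleq\mu-\Bigl(1-\frac1n\Bigr)\bar V .
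\]
By (d), $\rho$ is nonnegative, and its total mass is $1/n$. Hence each $U_m$ is a probability distribution, and (a)--(c) give
\[
\Pe1\le\varepsilon_n+\frac1n,\qquad\Pe2\le\varepsilon_n+\frac1n,\qquad\Pe3\le\frac1n .
\]
Averaging over $m$ gives $\bar U=\mu$. Therefore $\widehat Q^n=Q_p^{\otimes n}$, and $\DD(\widehat Q^n\Vert Q_0^{\otimes n})=\delta$ by~\eqref{eq:p}. Every $R\in(0,C^*)$ is thus $\delta$-achievable, and $C_\delta\ge C^*$.

\section{Converse}\label{sec:conv}

Given a code, let $\X\sim\bar U$, and let $\Y$ and $\Z$ be the outputs of the two channels. We first bound the mean weight of $\X$.

\begin{lemma}\label{lem:weight}
Every $\delta$-covert code satisfies $\E[\wt(\X)]\le np$.
\end{lemma}

\begin{proof}
Let $\phi(q)\triangleq\sum_zQ_q(z)\log\frac{Q_p(z)}{Q_0(z)}$. This function is affine. It is strictly increasing, because $\phi(0)=-\DD(Q_0\Vert Q_p)\le0$ and $\phi(p)=\delta/n>0$. Since $Z_j$ has distribution $Q_{\E X_j}$,
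\[
n\phi(p)=\delta\ge\DD(\widehat Q^n\Vert Q_0^{\otimes n})-\DD(\widehat Q^n\Vert Q_p^{\otimes n})
=\sum_{j=1}^n\E\log\frac{Q_p(Z_j)}{Q_0(Z_j)}
=n\phi\Bigl(\frac{\E[\wt(\X)]}{n}\Bigr).\qedhere
\]
\end{proof}

The next lemma shows that a large reliable code must have a large likelihood ratio. It does not involve the warden.

\begin{lemma}[Labeling Lemma]\label{lem:oneshot}
For every identification code and every $K>0$,
\[
\PP(L\le K)\le\Pe1+\Pe2+\frac2n+\frac{\exp(2n^3K)}{|\M|}.
\]
\end{lemma}

\begin{proof}
For real functions on $\mathcal Y^n$, let $\langle f,h\rangle\triangleq\sum_\y P_0^{\otimes n}(\y)f(\y)h(\y)$ and $\Vert f\Vert^2\triangleq\langle f,f\rangle$. Put $v_\x\triangleq L_\x\one_{\F_\x^c}$. For every $\x$ and every set $\D\subseteq\mathcal Y^n$,
\[
\Vert v_\x\Vert^2\le K\langle1,L_\x\rangle=K,\qquad\langle\one_\D,v_\x\rangle=W(\D\setminus\F_\x\,|\,\x).
\]

We give each message $m$ a label as follows. Start with $h=\one_{\D_m}$, so that $\Vert h\Vert^2\le1$. As long as some pair $(s,\x)\in\{\pm1\}\times\{0,1\}^n$ satisfies $s\langle h,v_\x\rangle>1/n$, record one such pair and replace $h$ by $h-sv_\x/(nK)$. Each step decreases $\Vert h\Vert^2$ by
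\[
\frac{2s\langle h,v_\x\rangle}{nK}-\frac{\Vert v_\x\Vert^2}{n^2K^2}>\frac1{n^2K},
\]
so the procedure stops after at most $n^2K$ steps. The final function $h_m$ satisfies $|\langle h_m,v_\x\rangle|\le1/n$ for all $\x$. The \emph{label} of $m$ is the list of recorded pairs, and it determines $\one_{\D_m}-h_m$. Padding short lists with blanks, we see that there are at most $(2^{n+1}+1)^{n^2K}\le\exp(2n^3K)$ labels.

Suppose that $m$ shares its label with some $m'\ne m$. Then $\one_{\D_m}-\one_{\D_{m'}}=h_m-h_{m'}$. Taking the inner product with $v_\x$ gives $W(\D_m\setminus\F_\x|\x)\le W(\D_{m'}\setminus\F_\x|\x)+2/n$. Hence, for every $\x$,
\[
W(\F_\x^c|\x)\le W(\D_m^c|\x)+W(\D_m\setminus\F_\x|\x)\le W(\D_m^c|\x)+W(\D_{m'}|\x)+\frac2n .
\]
Averaging over $\x\sim U_m$ yields $\PP(L\le K\mid m\text{ is sent})\le\Pe1+\Pe2+2/n$. At most $\exp(2n^3K)$ messages have a label that no other message shares, so averaging over $m$ proves the lemma.
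\end{proof}

Now let $R>0$ be $\delta$-achievable, and take a corresponding sequence of codes. Fix $R'\in(0,R)$ and set $K\triangleq e^{R'\sqrt n}$. Then $\exp(2n^3K)/|\M|\to0$, so Lemma~\ref{lem:oneshot} gives $\PP(L>K)\to1$. On the other hand, $\log(1+L)\le\log L+1/L$, and
\[
\E[1/L]=\sum_\x\bar U(\x)\sum_{\y:\,W(\y|\x)>0}P_0^{\otimes n}(\y)\le1 .
\]
We apply Markov's inequality to the nonnegative variable $\log(1+L)$, and then use~\eqref{eq:mean} and Lemma~\ref{lem:weight}:
\begin{equation}\label{eq:final}
R'\sqrt n\;\PP(L>K)\le\E\log(1+L)\le\E\log L+1\le np\,\DD(P_1\Vert P_0)+1 .
\end{equation}
Dividing by $\sqrt n$ and using~\eqref{eq:p} gives $R'\le C^*$. As $R'<R$ was arbitrary, $R\le C^*$. This proves $C_\delta\le C^*$, and Theorem~\ref{thm} follows.

\section{Concluding Remarks}\label{sec:end}

We close with two by-products of the proof.
\begin{itemize}
\item The code of Section~\ref{sec:ach} depends on the warden's channel only through the number $p$, and its input is exactly i.i.d.\ $\mathrm{Bern}(p)$. A warden with \emph{any} memoryless channel therefore observes a product distribution. Any other measure of covertness can be evaluated on that distribution directly.

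\item Zhang and Tan~\cite{ZT} raise the question of a strong converse. Suppose that only $\limsup\Pe1\le\lambda$ is required, for some $\lambda\in(0,1)$, while $\Pe2$ and $\Pe3$ must still vanish. Lemma~\ref{lem:oneshot} and~\eqref{eq:final} then bound the rate by $C_\delta/(1-\lambda)$. Some dependence on $\lambda$ is unavoidable when $C_\delta>0$. Indeed, take $\delta/(1-\lambda)$-covert codes from Theorem~\ref{thm}, and let the encoder send the all-zero sequence with probability $\lambda$. The new codes are $\delta$-covert by convexity of the divergence. Their three error probabilities are at most $\lambda+\Pe1$, $\Pe2+\Pe3$, and $\Pe3$, in terms of those of the original codes. Every rate below $C_\delta/\sqrt{1-\lambda}$ is thus attained, so the strong converse fails. Tahmasbi and Bloch~\cite{TB} used the same device for covert transmission under an average error criterion. We have not determined the exact dependence on $\lambda$.
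\end{itemize}

\end{document}
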